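\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Soliton resolution above the threshold]{Soliton resolution above the
threshold for the focusing NLS with a repulsive potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao, Murphy, and Zheng proved scattering at the ground state threshold for the
$3d$ focusing cubic NLS with a repulsive potential. We classify the dynamics
slightly above this threshold, with no symmetry or variance assumption. For the
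inverse-square potential, every $H^1$ solution in this range blows up in finite
time, scatters, or splits in $H^1$ into a linear wave and one soliton. For weak
coupling the range contains the radial threshold, which is exactly the level at
which the soliton can first fail to escape to infinity. We also treat
short-range potentials with power-like tails, and we construct escaping solitons
at every mass-energy above the threshold.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of solutions to
\begin{equation}\label{nls}\tag{$\text{NLS}_V$}
i\partial_t u=Hu-|u|^2u,\qquad H=-\Delta+V,\qquad (t,x)\in\R\times\R^3.
\end{equation}
We work with two families of repulsive potentials.
\begin{itemize}
\item[(i)] The inverse-square potential:
\begin{equation}\label{IS}
V(x)=a|x|^{-2},\qquad a>0.
\end{equation}
\item[(ii)] Short-range potentials $V\in C^1(\R^3)$, not necessarily radial,
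that vanish at infinity and for some $\sigma>2$ obey
\begin{equation}\label{SR}
x\cdot\nabla V\le0,\quad |\nabla V|\lesssim\jp{x}^{-\sigma-1},\quad
-x\cdot\nabla V\gtrsim|x|^{-\sigma}\ \text{ for large }|x|.
\end{equation}
An example is $V=c\jp{x}^{-\sigma}$ with $c>0$.
\end{itemize}

Writing $\|u\|_{\dot H_V^1}^2=\int|\nabla u|^2+V|u|^2\,dx$, the conserved mass
and energy are
\[
M(u)=\tfrac12\|u\|_{L^2}^2,\qquad
E_V(u)=\tfrac12\|u\|_{\dot H^1_V}^2-\tfrac14\|u\|_{L^4}^4.
\]
Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^3$, and put
$\Theta=M(Q)E_0(Q)$. A solution \emph{scatters} forward in time if
$e^{itH}u(t)$ converges in $H^1$ as $t\to\infty$. Up to the level $\Theta$, the
following is known.

\begin{theorem}[Scattering up to the threshold]\label{T:known}
Let $V$ satisfy \eqref{IS} or \eqref{SR}, or let $V\equiv0$. Suppose
$u_0\in H^1$ obeys
\[
M(u_0)E_V(u_0)\le\Theta\qtq{and}
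\|u_0\|_{L^2}\|u_0\|_{\dot H_V^1}<\|Q\|_{L^2}\|Q\|_{\dot H^1}.
\]
Then the solution is global. It scatters in both time directions if
$V\not\equiv0$, and in at least one if $V\equiv0$.
\end{theorem}

Strictly below $\Theta$ this is due to \cite{HR,DHR,Hong,KMVZ}. At $\Theta$ it
is due to Duyckaerts and Roudenko \cite{DR} for $V\equiv0$, and it is the main
theorem of Miao, Murphy, and Zheng \cite{MMZ} for $V\not\equiv0$.

We pass beyond $\Theta$. For \eqref{IS}, let $Q_a$ be the radial ground state,
that is, the positive optimizer of the Gagliardo--Nirenberg inequality for
$\dot H^1_V$ among radial functions, normalized by $HQ_a+Q_a=Q_a^3$
\cite{KMVZ,BCMS}. Its mass-energy $\Theta_a=M(Q_a)E_V(Q_a)$ exceeds $\Theta$.
We write $v_\lambda(x)=\lambda v(\lambda x)$.

\begin{theorem}[Soliton resolution, inverse-square case]\label{T:IS}
For every $\bar a>0$ there is $\eps>0$ with the following property. Let
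$V=a|x|^{-2}$ with $0<a\le\bar a$, and let $u$ be any $H^1$ solution to
\eqref{nls} with
\begin{equation}\label{above}
M(u)E_V(u)<\Theta+\eps.
\end{equation}
Then, forward in time, exactly one of the following occurs.
\begin{itemize}
\item[(a)] $u$ blows up in finite time.
\item[(b)] $u$ scatters.
\item[(c)] (Escaping soliton.) There are $u_+\in H^1$, $\lambda>0$,
$\xi\in\R^3$, and functions $\theta(t)$, $y(t)$, with $|y(t)|\to\infty$ and
$y(t)/t\to2\xi$, such that
\[
\lim_{t\to\infty}\bigl\|u(t)-e^{i\theta(t)+i\xi\cdot x}Q_\lambda(x-y(t))
-e^{-itH}u_+\bigr\|_{H^1}=0.
\]
\item[(d)] (Pinned soliton.) There are $u_+\in H^1$, $\lambda>0$, and
$\theta(t)$ such that
\[
\lim_{t\to\infty}\bigl\|u(t)-e^{i\theta(t)}(Q_a)_\lambda
-e^{-itH}u_+\bigr\|_{H^1}=0.
\]
\end{itemize}
Alternative \textup{(d)} requires $M(u)E_V(u)\ge\Theta_a$.
\end{theorem}

No condition on the gradient is imposed. Since $\eps$ is uniform as $a\to0$,
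while $\Theta_a=\Theta+\mathcal O(a)$, we obtain a sharp second threshold for
weak coupling: \emph{for small $a$, the trichotomy \textup{(a)--(c)} holds
whenever $M(u)E_V(u)<\Theta_a$, and it fails at $\Theta_a$} because of the
solution $e^{it}Q_a$.

\begin{theorem}[Soliton resolution, short-range case]\label{T:SR}
Let $V$ satisfy \eqref{SR} and let $M_0>0$. There is $\eps=\eps(V,M_0)>0$ such
that every $H^1$ solution with $M(u)=M_0$, \eqref{above}, and
\[
\|u(0)\|_{L^2}\|u(0)\|_{\dot H_V^1}<\|Q\|_{L^2}\|Q\|_{\dot H^1}+\eps
\]
satisfies exactly one of \textup{(a)}, \textup{(b)}, \textup{(c)}.
\end{theorem}

Alternative (c) occurs as soon as the threshold is crossed.

\begin{theorem}[Escaping solitons at every level]\label{T:exist}
Let $V$ satisfy \eqref{IS} or \eqref{SR}. For every $\Theta'>\Theta$ there is a
solution with $M(u)E_V(u)=\Theta'$ that satisfies \textup{(c)} with $\xi\ne0$.
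\end{theorem}

The proof of Theorem~\ref{T:IS} also settles the complementary case to
Theorem~\ref{T:known} for the inverse-square potential.

\begin{corollary}\label{C:blowup}
Let $V$ satisfy \eqref{IS}. If $u_0\in H^1$ obeys $M(u_0)E_V(u_0)\le\Theta$ and
$\|u_0\|_{L^2}\|u_0\|_{\dot H_V^1}>\|Q\|_{L^2}\|Q\|_{\dot H^1}$, then the
solution blows up in finite time in both directions.
\end{corollary}

Let us compare these results with earlier work. The follow-ups to \cite{MMZ}
that we know of mostly remain on a threshold. Inverse-power potentials are
treated at the level $\Theta$ in \cite{AHI,AMW}, where the conclusion for
general data with large gradient is blow-up or grow-up. Radial solutions for
\eqref{IS} at the level $\Theta_a$ are classified in \cite{BCMS}. Above
$\Theta$, Baker, Li, and Murphy \cite{BLM} constructed nonscattering solutions
at every level when $V$ decays faster than any exponential, and they left the
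inverse-square case open. Theorem~\ref{T:exist} gives the analogue of their
corollary on existence at every level, though we do not prescribe the
asymptotic traveling wave as they do. For related constructions and stability
results for solitons that leave a potential, see \cite{CM,DSY,NR}.

The model for Theorem~\ref{T:IS} is the classification by Nakanishi and Schlag
\cite{NS} of \emph{radial} solutions slightly above $\Theta$ when $V\equiv0$,
which builds on the center-stable manifolds of \cite{Schlag,Beceanu}. Our proof
also applies to $V\equiv0$ and yields (a)--(c) there for nonradial data, with
the assertion $|y(t)|\to\infty$ deleted.

Our results have two limitations. First, $\eps$ is small, so for large $a$ we do
not reach $\Theta_a$. Second, \cite{MMZ} allows short-range potentials outside
\eqref{SR}, such as compactly supported ones. For these we obtain only the
trapping statement of Proposition~\ref{P:upper}.

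We now describe the proof. After rescaling to $M(u)=M(Q)$, we follow \cite{MMZ}
in tracking
\[
\delta(u)=\|Q\|_{\dot H^1}^2-\|u\|_{\dot H_V^1}^2,
\]
which is small only near the orbit of $Q$. There are three steps.

First, for a global solution, $\delta$ is eventually not very negative. Here we
use the mass-adapted virial weight that Yang \cite{Yang} introduced to prove
finite-time blow-up below $\Theta$ for $V\equiv0$. We symmetrize his weight to
accommodate the singular potential. His error bound does not vanish at $Q$, so
we localize it and combine it with the device of `adding zero' from \cite{MMZ}.

Second, for a nonscattering solution, $\delta$ is eventually not very positive.
Otherwise a weak limit at late times would satisfy the hypotheses of
Theorem~\ref{T:known} while emitting no radiation in either time direction. The
two-sided Duhamel formula used here goes back to Tao \cite{Tao}.

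Third, we study solutions trapped near the orbit of $Q$. The soliton may be
arbitrarily slow, and its interaction with $V$ is a source of radiation with no
a priori decay. However, the square of this source is much smaller than the
repulsive force. A Morawetz inequality for the soliton's center can therefore be
coupled to the endpoint Strichartz estimate for the radiation, and each controls
the other.

The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{S:prelim} collects linear, variational, and virial estimates.
\item Section~\ref{S:trap} carries out the first two steps and proves
Corollary~\ref{C:blowup}.
\item Section~\ref{S:res} carries out the third step and proves
Theorems~\ref{T:IS}--\ref{T:exist}, assuming two modulation estimates.
\item Section~\ref{S:mod} proves those estimates.
\end{itemize}

\section{Preliminaries}\label{S:prelim}

We write $\jp{v,w}=\Re\int\bar vw$, $\|\cdot\|_r=\|\cdot\|_{L^r}$, and
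$f(z)=|z|^2z$. Lorentz spaces are denoted $L^{r,2}$, and $\|\cdot\|_*$ is the
norm of $L^{6/5,2}\supset L^{6/5}$. We fix a smooth $\zeta:\R^3\to[0,1]$ with
$\zeta=1$ for $|x|\le1$ and $\zeta=0$ for $|x|\ge2$.

In case \eqref{IS} we set $\sigma=2$, and constants are uniform for
$0\le a\le\bar a$. In case \eqref{SR} we set $a=1$, and constants may depend on
$V$. In both cases
\begin{equation}\label{Vbounds}
a\jp{x}^{-\sigma}\lesssim V\lesssim a|x|^{-2}\qtq{and}|x||\nabla V|\lesssim V.
\end{equation}

\subsection{Local theory}
The equation is locally well-posed in $H^1$, solutions are unique in
$L_t^\infty H^1_x$, and $H^1$-bounded solutions are global and scatter if they
lie in $L^5_{t,x}$ \cite{Hong,KMVZ}. If $i\partial_tv=Hv+F$, then
\begin{equation}\label{str}
\|v\|_{L_t^\infty L_x^2\cap L_t^2L_x^{6,2}}\lesssim
\|v(0)\|_2+\|F\|_{L_t^2L_x^{6/5,2}},
\end{equation}
and likewise for the other admissible pairs. See \cite{KT} for $V\equiv0$,
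\cite{BG,KT} for \eqref{SR}, and \cite{BPST2,BM} for \eqref{IS}. Multiplication
by $|x|^{-2}$ maps $L^{6,2}$ to $L^{6/5,2}$. Hence \eqref{str} for one value of
$a$ implies it for nearby values, and the constant is uniform on $[0,\bar a]$.
Since $\|H^{1/2}F\|_{6/5}\sim\|\nabla F\|_{6/5}$ (see \cite[Lemma~2.1]{MMZ}),
we also have
\begin{equation}\label{H1scat}
v(0)\in H^1,\ F\in L_t^2W_x^{1,6/5}\implies e^{itH}v(t)\text{ converges in }H^1.
\end{equation}

\begin{lemma}\label{L:small}
There is $c_0>0$ such that any forward-global solution with $M(u)\le M(Q)$ and
$\limsup_{t\to\infty}\|u(t)\|_4\le c_0$ lies in $L_t^2L_x^{6,2}([0,\infty))$
and scatters.
\end{lemma}

\begin{proof}
Conservation of energy bounds $u$ in $H^1$. On late time intervals,
\[
\|u\|_{L_t^{8/3}L_x^4\cap L_t^2L_x^{6,2}}\lesssim
1+c_0^{4/3}\|u\|_{L_t^{8/3}L_x^4}^{5/3}.
\]
A continuity argument bounds the left side, and interpolation with
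$L_t^\infty H_x^1$ gives $u\in L_{t,x}^5$.
\end{proof}

Let $\chi=\jp{x}^{-2}$ and $\chi_y=\chi(\cdot-y)$. The next lemma shows that a
distant soliton barely feels radiation scattered by the potential.

\begin{lemma}\label{L:far}
There is a bounded function $\omega$, with $\omega(R)\to0$ as $R\to\infty$,
such that whenever $|y(t)|\ge R$ on $[0,T]$,
\[
\Bigl\|\chi_{y(t)}\int_0^te^{i(t-s)\Delta}|x|^{-1}F(s)\,ds\Bigr\|_{L^2_{t,x}}
\le\omega(R)\|F\|_{L^2_{t,x}}.
\]
\end{lemma}

\begin{proof}
Boundedness follows from \eqref{str} with $V\equiv0$. For the decay, we estimate
the adjoint
\[
|x|^{-1}\int_0^\infty e^{-i\tau\Delta}(\chi_y\phi)(s+\tau)\,d\tau,\qquad
\|\phi\|_{L^2_{t,x}}=1.
\]
Note that $\chi_y\phi$ is bounded in $L_t^2L_x^r$ for $1\le r\le2$. By
\cite[Lemma~4.1]{KT}, for $(q,\tilde q)$ near $(6,6)$, the part $\tau\sim2^k$ of
the integral maps $L_t^2L_x^{\tilde q'}$ to $L_t^2L_x^q$ with norm
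$\mathcal O(2^{-ck})$, where $c=\frac12-\frac3{2q}-\frac3{2\tilde q}$. Choose
$q<6<\tilde q$ with $c>0$. By the dispersive estimate, the same part is
$\mathcal O(2^{-k/2})$ in $L_t^2L_x^\infty$. As $|x|^{-1}$ multiplies
$L^q\cap L^\infty$ into $L^2$, the region $\tau>T_0$ contributes
$\mathcal O(T_0^{-c})$.

By Cauchy--Schwarz, the region $\tau\le T_0$ contributes at most
\[
T_0^{1/2}\sup_{|y|\ge R}
\bigl\||x|^{-1}e^{-i\tau\Delta}\chi_y\bigr\|_{L^2\to L^2_{\tau,x}}.
\]
Let $\Pi_\ell$ project onto spherical harmonics of degree less than $\ell$. The
operator $|x|^{-1}e^{-i\tau\Delta}:L^2\to L^2_{\tau,x}$ is bounded, with norm
$\mathcal O(\ell^{-1/2})$ on the range of $1-\Pi_\ell$
\cite[Theorem~1]{BPST1}. For fixed $\ell$,
\[
\|\Pi_\ell\chi_y\|_{L^2\to L^2}\lesssim_\ell
\sup_{r>0}\|\chi(r\,\cdot-y)\|_{L^2(S^2)}\to0\qtq{as}|y|\to\infty.
\]
Choosing $T_0$, then $\ell$, then $R$ large finishes the proof.
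\end{proof}

\subsection{The linearized operator}
Define
\[
\mathcal Wh=2Q^2h+Q^2\bar h,\qquad \mathcal Lh=i[(\Delta-1)h+\mathcal Wh],\qquad
\Gamma=(i,\ ix,\ 1+x\cdot\nabla,\ -\nabla).
\]
The operator $\mathcal L$ is antisymmetric for the symplectic form $\jp{iv,w}$.
Its generalized kernel is spanned by the eight components of $\Gamma Q$, and the
form is nondegenerate there. It has simple eigenvalues $\pm e_0$, $e_0>0$, with
radial Schwartz eigenfunctions $\mathcal Y_\pm$ \cite{Weinstein,Schlag,DR}.

There are no other eigenvalues and no threshold resonances. For the spectral
gap and its endpoints, this follows from the gap property proved in
\cite{CHS,LY1}, by the argument of \cite{Schlag}. Embedded eigenvalues are
excluded in \cite{LY2} and, by another method, in \cite[Theorem~1.1]{Kim}.

Let $P_d$ be the symplectic projection onto the span of $\Gamma Q$ and
$\mathcal Y_\pm$, and put $P_c=1-P_d$. Under these spectral conditions,
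\cite[Theorems~1 and~2]{ES} state that $e^{t\mathcal L}P_c$ is uniformly bounded
on $L^2$ and maps $L^1$ to $L^\infty$ with norm $\mathcal O(|t|^{-3/2})$. Thus
\begin{equation}\label{decay}
\|\chi e^{t\mathcal L}P_cF\|_2\lesssim\jp{t}^{-3/2}\|F\|_{L^1\cap L^2}.
\end{equation}

\subsection{Variational analysis}
Recall that $\|\nabla Q\|_2^2=\frac34\|Q\|_4^4=6E_0(Q)$. Let
\[
d(v)=\inf_{\theta,y}\|v-e^{i\theta}Q(\cdot-y)\|_{H^1}.
\]
The next lemma adapts the argument of \cite[Section~5]{MMZ} to energies above
the threshold.

\begin{lemma}\label{L:var}
There is $\delta_0>0$ such that if $M(v)=M(Q)$, $E_V(v)\le E_0(Q)+\eps$,
$0\le\eps\le\delta_0^2$, and $|\delta(v)|\le\delta_0$, then
\[
d(v)^2+\int V|v|^2\,dx\lesssim\delta(v)^2+\eps.
\]
\end{lemma}

\begin{proof}
We have $\|\nabla v\|_2^2\le\|\nabla Q\|_2^2-\delta$ and
\begin{equation}\label{L4}
\|v\|_4^4\ge\|Q\|_4^4-2\delta-4\eps.
\end{equation}
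So $v$ nearly optimizes the Gagliardo--Nirenberg inequality, and $d(v)$ is small
by concentration-compactness. After a phase rotation and a translation, write
$v=(1+\alpha)Q+h$ with $\alpha\in\R$ and $h\perp iQ,\nabla Q,\Delta Q$. The
Hessian of $E_0+M$ at its critical point $Q$ is coercive on such $h$
\cite[Proposition~2.7]{DR}. Expanding $E_V+M$ gives
$\|h\|_{H^1}^2+\int V|v|^2\lesssim\alpha^2+\eps$. Therefore
$\delta=-2\alpha\|\nabla Q\|_2^2+\mathcal O(\alpha^2+\eps)$, and so
$|\alpha|\lesssim|\delta|+\eps$.
\end{proof}

Let $X=\{v:\jp{x}^4v\in H^1\}$, which embeds in $W^{1,6/5}$.

\begin{lemma}\label{L:Qa}
There is $a_0>0$ such that, in case \eqref{IS} with $a\le a_0$, the function
$q=Q_a-Q$ obeys $\|q_\lambda\|_X+\|\partial_\lambda q_\lambda\|_X\lesssim a$ for
$\lambda$ near $1$.
\end{lemma}

\begin{proof}
The operator $-\Delta+1-3Q^2$ is invertible from radial $H^1$ to radial
$H^{-1}$, with or without the weight $\jp{x}^4$. Multiplication by $|x|^{-2}$ is
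bounded between these spaces by Hardy's inequality. The implicit function
theorem gives a branch in $X$ of solutions to $H\phi+\lambda^2\phi=\phi^3$. It
is smooth in $(a,\lambda)$, equals $Q_\lambda$ at $a=0$, and is locally unique
in radial $H^1$. As $a\to0$, the functions $Q_a$ form an optimizing sequence for
the free Gagliardo--Nirenberg inequality, with the same Pohozaev identities as
$Q$. Hence $Q_a\to Q$ in $H^1$, and the branch is $(Q_a)_\lambda$.
\end{proof}

\subsection{Virial identities}
Fix $0<\kappa_0<\kappa_1\le\frac1{10}$ with $L:=\log(\kappa_1/\kappa_0)\ge1$.
The construction in the next lemma, including its monotonicity property, is due
to Yang \cite[Sections~2 and~3]{Yang}. We give a proof because we need the
localized and weighted bound (ii), for densities of limited regularity.

\begin{lemma}\label{L:weight}
To each even $\rho\ge0$ with $\sqrt\rho\in H^1(\R)$ one can associate an odd
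function $b$, with $b'=2\varphi$, such that:
\begin{itemize}
\item[(i)] $|b|\le\|\rho\|_1/\kappa_0$, $0\le\varphi\le1$, and $\varphi=1$ on
$\{\rho\ge\kappa_1\}$;
\item[(ii)] $\int(\rho+\kappa_0)|\varphi'|^2\lesssim
L^{-2}\int_{\{\rho<2\kappa_1\}}|(\sqrt\rho)'|^2$;
\item[(iii)] if $B(s)=\int_0^s\rho$, and $\tilde B,\tilde b$ come from another
density with $B-\tilde B\in L^2$, then
$\kappa_0\|b-\tilde b\|_2\le2\|B-\tilde B\|_2$ and
$\int(b-\tilde b)(B-\tilde B)\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A(s)=\int_0^sB$. Let $A_\kappa$ be the least function above $A$ for which
$A_\kappa-\frac\kappa2s^2$ is concave. Put
\[
\rho^z(s)=2\int_0^1(1-\tau)\rho(s+\tau z)\,d\tau,\qquad
\rho^*=\sup_{z\in\R}\rho^z\ge\rho.
\]
The function $\rho^*$ is continuous and vanishes at infinity. A concave majorant
touches at $s$ exactly when the tangent line at $s$ lies above the graph. By
Taylor's formula, $\{A_\kappa=A\}=\{\rho^*\le\kappa\}$. Off this set the
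majorant is affine. Thus $G:=A_\kappa-A\ge0$ is $C^{1,1}$ with compact support,
and almost everywhere
\[
A_\kappa''=\kappa1_{\{\rho^*>\kappa\}}+\rho1_{\{\rho^*\le\kappa\}}\in[0,\kappa].
\]
Define $b=\frac2L\int_{\kappa_0}^{\kappa_1}A_\kappa'\,\kappa^{-2}d\kappa$. Since
$A_\kappa'$ is odd, nondecreasing, and equal to $B$ near infinity, (i) follows.

For (iii), we use $(\kappa-A_\kappa'')G=0$ to compute
\[
\int(A_\kappa'-\tilde A_\kappa')(G'-\tilde G')
=-\int(\kappa-A_\kappa'')\tilde G-\int(\kappa-\tilde A_\kappa'')G\le0.
\]
This says
$\|A_\kappa'-\tilde A_\kappa'\|_2^2\le\int(A_\kappa'-\tilde A_\kappa')(B-\tilde B)$.
Averaging in $\kappa$ gives (iii).

For (ii), let $\mathcal M$ be the uncentered maximal operator and
$\psi=|(\sqrt\rho)'|1_{\{\rho<2\kappa_1\}}$. Since
$|(\rho^z)'|\le2\mathcal M\rho'$, we have $\rho^*\in H^1_{\rm loc}$. Let
$\bar\rho$ be the mean of $\rho$ between $s$ and $s+z$. Then
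\[
(\rho^z)'(s)=\tfrac2z(\bar\rho-\rho(s))\qtq{and}
\bar\rho\le2\rho^{2z}(s)\le2\rho^*(s).
\]
Suppose $\rho^*(s)<\kappa_1$. The value $\bar\rho<2\kappa_1$ is attained between
$s$ and $s+z$. Integrating the derivative of $\min\{\sqrt\rho,\sqrt{2\kappa_1}\}$
gives $|\sqrt{\bar\rho}-\sqrt{\rho(s)}|\le|z|\mathcal M\psi(s)$. So on
$\{\rho^*<\kappa_1\}$ we have
$|(\rho^z)'|\lesssim\sqrt{\rho^*}\,\mathcal M\psi$ for all $z$, and hence the
same bound for $(\rho^*)'$. With $r=\min\{\kappa_1,\max\{\rho^*,\kappa_0\}\}$,
\[
L\varphi=\log(r/\kappa_0)+\rho\,(r^{-1}-\kappa_1^{-1}).
\]
Thus $\varphi'=0$ a.e.\ on $\{\rho^*\ge\kappa_1\}$. Elsewhere
$2r\ge\rho+\kappa_0$ and
$L|\varphi'|\le(|r'|+|\rho'|)/r\lesssim r^{-1/2}\mathcal M\psi$. The maximal
inequality gives (ii).
\end{proof}

Given $u\in H^1(\R^3)$ and $j\in\{1,2,3\}$, apply the lemma to the
\emph{symmetrized} marginal
\[
\rho_j(s)=\int_{\{x_j=s\}}|u|^2+\int_{\{x_j=-s\}}|u|^2.
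\]
This gives $b_j,\varphi_j$, which we regard as functions of $x_j$. Since
$b_j(0)=0$, we have $0\le x_jb_j\le2x_j^2$. Let $b=(b_1,b_2,b_3)$,
$J=\Im(\bar u\nabla u)$, and
\begin{gather*}
P(u)=2\int b\cdot J\,dx,\\
\mathcal R_b(v)=\sum_j\int(1-\varphi_j)\bigl(2|v|^4-8|\partial_jv|^2\bigr)
+2\varphi_j'\,\partial_j|v|^2\,dx.
\end{gather*}

\begin{lemma}\label{L:virial}
Along any $H^1$ solution, $P(u(t))$ is continuous, and its upper right Dini
derivative obeys
\[
D^+P\le4\delta(u)+24[E_V(u)-E_0(Q)]+\mathcal R_b(u)
-\int(2b\cdot\nabla V+8V)|u|^2\,dx.
\]
\end{lemma}

\begin{proof}
If $b$ is frozen in time, the virial identity gives
\begin{equation}\label{frozen}
\tfrac d{dt}\,2\int b\cdot J\,dx=8\|\nabla u\|_2^2-6\|u\|_4^4+\mathcal R_b(u)
-2\int b\cdot\nabla V|u|^2\,dx,
\end{equation}
which equals the stated bound. As usual, one justifies this by regularizing $V$,
$b$, and the data. All terms pass to the limit because
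$|b\cdot\nabla V|\lesssim|x|^{-2}$ and $\varphi_j'\in L^2(\R)$.

Let $B_j(t,s)=\int_0^s\rho_j(t)$. The continuity equation shows that
$\partial_tB_j\in C_t(L^1\cap L^2)$ and
$P=-\frac12\sum_j\int b_j\,\partial_tB_j\,ds$. By Lemma~\ref{L:weight}(iii),
$\|b_j(t+\tau)-b_j(t)\|_2=\mathcal O(\tau)$, which gives continuity. Moreover,
$\partial_tB_j(t+\tau)=\tau^{-1}[B_j(t+\tau)-B_j(t)]+o(1)$ in $L^2$. So the sign
condition in (iii) yields
\[
-\int[b_j(t+\tau)-b_j(t)]\,\partial_tB_j(t+\tau)\,ds\le o(\tau)
\qtq{as}\tau\downarrow0.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:error}
We have $\mathcal R_b(u)\lesssim(\kappa_1+L^{-1})\|\nabla u\|_2^2$. If
$d=d(u)\le1$, then also
\[
\mathcal R_b(u)\lesssim\bigl(d+e^{L/2}\kappa_1^{1/2}|\log\kappa_1|\bigr)d.
\]
The implicit constants are absolute.
\end{lemma}

\begin{proof}
The $j$th integrand vanishes a.e.\ outside
$\Omega_j=\{x:\rho_j(x_j)<2\kappa_1\}$. The Gagliardo--Nirenberg inequality on
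planes gives $\int_{\Omega_j}|u|^4\lesssim\kappa_1\|\nabla u\|_2^2$.
Lemma~\ref{L:weight}(ii) gives
\begin{equation}\label{phi}
\|\varphi_j'u\|_2+\kappa_0^{1/2}\|\varphi_j'\|_{L^2(\R)}\lesssim
L^{-1}\|\partial_ju\|_{L^2(\Omega_j)}.
\end{equation}
Hence
\begin{equation}\label{Rloc}
\mathcal R_b(u)\lesssim\kappa_1\|\nabla u\|_2^2
+L^{-1}\sum_j\|\partial_ju\|_{L^2(\Omega_j)}^2,
\end{equation}
which proves the first claim.

Now write $u=Q_*+g$ with $Q_*=e^{i\theta}Q(\cdot-y)$ and $\|g\|_{H^1}\le2d$.
Splitting $\Omega_j$ at $|x_j-y_j|=|\log\kappa_1|$ shows that
$\|Q_*\|_{L^2(\Omega_j)}\lesssim\tau+d$, where $\tau^2=\kappa_1|\log\kappa_1|$.
As $|\nabla Q|\lesssim Q$, we get
\[
\|Q_*\|_{H^1(\Omega_j)}+\|u\|_{H^1(\Omega_j)}\lesssim\tau+d.
\]
If $d\ge\kappa_1^{1/2}$, the second claim follows from \eqref{Rloc}.

If $d<\kappa_1^{1/2}$, we add zero. Applying \eqref{frozen} to the free solution
$e^{it}Q_*$ shows that $\mathcal R_b(Q_*)=0$. In
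$\mathcal R_b(u)-\mathcal R_b(Q_*)$, the terms containing $1-\varphi_j$ are
$\mathcal O(\tau d)$. Since $|u|^2-|Q_*|^2=2\Re(\bar ug)-|g|^2$, the remaining
terms are bounded by a multiple of
$\sum_j(\|\varphi_j'u\|_2\,d+\|\varphi_j'g\|_2\,\tau)$. Finally,
$\|\varphi_j'g\|_2\lesssim\|\varphi_j'\|_{L^2(\R)}\|g\|_{H^1}$. By \eqref{phi},
the total is $\mathcal O(\tau d+\kappa_0^{-1/2}\tau^2d)$, as claimed.
\end{proof}

\section{Trapping for nonscattering solutions}\label{S:trap}

In this section $\eps$ is small, $\delta(t)=\delta(u(t))$, and $u$ is a solution
with
\begin{equation}\label{norm}
M(u)=M(Q),\qquad E_V(u)\le E_0(Q)+\eps.
\end{equation}

\subsection{If $u$ is global, then $\delta(t)$ is not very negative}

\begin{proposition}\label{P:lower}
Assume \eqref{norm} with $\eps>0$. In case \eqref{SR}, assume also that
$\delta(0)>-\sqrt\eps$. If $u$ is forward-global, then
$\liminf_{t\to\infty}\delta(t)\ge-C\eps^{1/18}$.
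\end{proposition}

\begin{proof}
Consider times at which $\delta\le-\sqrt\eps$. By Lemma~\ref{L:var},
$d^2+\int V|u|^2\lesssim\delta^2$ when $|\delta|\le\delta_0$. Use the second
bound of Lemma~\ref{L:error} for $|\delta|\le\delta_1$, and the first for
$|\delta|\ge\delta_1$, where
$\|\nabla u\|_2^2\lesssim\delta_1^{-1}|\delta|$. Choosing $\delta_1$ small, then
$L$ large, then $\kappa_1$ small, we obtain $\mathcal R_b(u)\le|\delta|$ at all
such times. These choices do not depend on $\eps$. Hence
\begin{equation}\label{mono0}
D^+P\le-2|\delta|-\int(2b\cdot\nabla V+8V)|u|^2\,dx.
\end{equation}
Since $J$ vanishes on the orbit of $Q$, we have $\|J\|_1\lesssim d$ when
$d\lesssim1$. Also $\|J\|_1\lesssim\|\nabla u\|_2$ always. Thus
\begin{equation}\label{Pbound}
|P|\lesssim\|J\|_1\lesssim\min\{|\delta|,|\delta|^{1/2}\}.
\end{equation}

Let $I$ be a maximal interval on which $\delta<-\sqrt\eps$. We claim that
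\begin{equation}\label{mono}
D^+P\le-|\delta|\qtq{on}I.
\end{equation}
In case \eqref{IS}, $-2b\cdot\nabla V=4a|x|^{-4}\,x\cdot b\le8V$, so this
follows from \eqref{mono0}.

In case \eqref{SR}, the last term in \eqref{mono0} is at most $C_V\int V|u|^2$
by \eqref{Vbounds}. The left endpoint $t_1$ of $I$ has
$\delta(t_1)=-\sqrt\eps$. We may assume $\delta_1$ was chosen so that
$C_V\int V|u|^2\le\frac12|\delta|$ when $|\delta|\le\delta_1$. Suppose
\eqref{mono} holds on $[t_1,t)$. Then \eqref{Pbound} gives
$\int_{t_1}^t\|J\|_1\lesssim\int_{t_1}^t|\delta|\lesssim|\delta(t)|$.
Differentiating $\int\zeta(x/R)|u|^2$ in time, we get for any $R\ge1$
\[
\int V|u(t)|^2\lesssim R^{-\sigma}+\int\zeta(x/R)|u(t)|^2
\lesssim R^{-\sigma}+R^\sigma\eps+R^{-1}|\delta(t)|.
\]
For $R$ large and then $\eps$ small, this gives
$C_V\int V|u(t)|^2\le\frac12|\delta(t)|$ also when $|\delta(t)|\ge\delta_1$. A
continuity argument proves \eqref{mono}.

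If $I$ were unbounded, $P$ would become negative while obeying $D^+P\le-cP^2$.
This is impossible for a function continuous on $I$. So every such $I$ is
bounded. Except possibly for an interval starting at $t=0$, we have
$\delta=-\sqrt\eps$ at both endpoints, and \eqref{Pbound} and \eqref{mono} give
$\int_I|\delta|\lesssim\sqrt\eps$.

While $|\delta|\le1$, the function $u$ is bounded in $H^1$ and $\partial_tu$ is
bounded in $H^{-1}$. So $\delta(t)=\text{const}-\frac12\|u(t)\|_4^4$ is uniformly
H\"older continuous of order $\frac18$. If $|\delta|$ reaches a value
$\mu\in[2\sqrt\eps,1]$ on $I$, then $\mu^9\lesssim\int_I|\delta|\lesssim\sqrt\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:blowup}]
By scaling, assume \eqref{norm} with $\eps=0$ and $\delta(0)<0$.
Lemma~\ref{L:var} shows that $\delta$ never vanishes, so \eqref{Pbound} and
\eqref{mono} hold throughout the lifespan. If $u$ were forward-global, then
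$P\ge0$ by the Riccati inequality above. Hence $\int_0^\infty|\delta|<\infty$
and $J\in L^1_{t,x}$. For large $R$ this implies
$\inf_t\int\zeta(x/R)|u(t)|^2>0$. But $\int V|u|^2\lesssim\delta^2\to0$ along a
sequence of times, a contradiction. Time reversal gives the other direction.
\end{proof}

\subsection{If $u$ does not scatter, then $\delta(t)$ is not very positive}

\begin{proposition}\label{P:upper}
For each $\eta>0$ there is $\eps>0$ with the following property. If $u$ is
forward-global, obeys \eqref{norm} and $\liminf_{t\to\infty}\delta(t)\ge-\eps$,
and does not scatter, then $\limsup_{t\to\infty}\delta(t)\le\eta$.
\end{proposition}

\begin{proof}
We may assume $\eta$ is small. Suppose that $u_n$ are counterexamples with
$\eps_n\to0$ and potentials $V_n$. In case \eqref{IS} we may assume that the
couplings converge, and in case \eqref{SR} $V_n=V$. After a time translation,
$\delta(u_n(t))\ge-2\eps_n$ for $t\ge0$, so $u_n$ is uniformly bounded in $H^1$.

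There are arbitrarily late times at which
\begin{equation}\label{times}
\delta(u_n(t))\ge\eta\qtq{and}\|u_n(t)\|_4\gtrsim1.
\end{equation}
If $\delta(u_n(t))=\eta$ at arbitrarily late times, this follows from
\eqref{L4}. Otherwise $\delta(u_n(t))>\eta$ eventually, and it follows from
Lemma~\ref{L:small}.

Since $V_n$ is bounded in $L^{6/5}+L^2$, the function $F_n=f(u_n)-V_nu_n$ is
bounded in $L_t^\infty L_x^1$. By the free dispersive estimate,
$e^{-it\Delta}u_n(t)$ has a weak limit $u_n^+\in H^1$ as $t\to\infty$. For
$0<T<t$, Duhamel's formula gives
\begin{equation}\label{duh}
\|e^{-iT\Delta}u_n(t+T)-e^{it\Delta}u_n^+\|_\infty
+\|e^{iT\Delta}u_n(t-T)-e^{it\Delta}u_n(0)\|_\infty\lesssim T^{-1/2}.
\end{equation}
Choose $t_n\ge n$ satisfying \eqref{times}, so late that
$\|e^{it_n\Delta}u_n^+\|_4+\|e^{it_n\Delta}u_n(0)\|_4\le\frac1n$.

By Lions' lemma, along a subsequence $u_n(t_n,\cdot+x_n)\rightharpoonup w_0\ne0$
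in $H^1$, with either $x_n\equiv0$ or $|x_n|\to\infty$. Put $V_\infty=\lim V_n$
in the first case and $V_\infty=0$ in the second. By Arzel\`a--Ascoli and
uniqueness, $u_n(t_n+t,\cdot+x_n)\rightharpoonup w(t)$ for every $t\in\R$, where
$w$ is the solution to $(\text{NLS}_{V_\infty})$ with data $w_0$. Passing to the
limit in \eqref{duh} gives
\begin{equation}\label{norad}
\|e^{-iT\Delta}w(T)\|_\infty\lesssim|T|^{-1/2}\qtq{for all}T\ne0.
\end{equation}

By lower semicontinuity, $M(w)\le M(Q)$ and
$\|w_0\|_{\dot H^1_{V_\infty}}^2\le\|\nabla Q\|_2^2-\eta$. The remainder
$r_n=u_n(t_n,\cdot+x_n)-w_0$ obeys $\|r_n\|_2\le\|Q\|_2$ and
$\|\nabla r_n\|_2\le\|\nabla Q\|_2$ for large $n$. So $E_0(r_n)\ge0$ by the sharp
Gagliardo--Nirenberg inequality. The lemmas of Brezis--Lieb and Fatou now give
$E_{V_\infty}(w)\le E_0(Q)$.

By Theorem~\ref{T:known}, $w$ scatters in some time direction. In that direction
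$\|w(t)\|_4\to0$, so $w\in L_t^2L_x^{6,2}$ by Lemma~\ref{L:small}. Then
$f(w)-V_\infty w\in L_t^2L_x^{6/5,2}$, and $e^{-iT\Delta}w(T)$ converges in
$L^2$. By \eqref{norad} the limit is zero. This contradicts $M(w)>0$.
\end{proof}

This proof uses only \eqref{str}, Theorem~\ref{T:known}, and
$0\le V\in L^{3/2,\infty}$. It therefore applies to every nonzero potential
considered in \cite{MMZ}.

\section{Resolution for trapped solutions}\label{S:res}

\subsection{The decomposition}
For $p=(\theta,\lambda,y,\xi)$, let
\[
T_pv(x)=e^{i\theta+i\xi\cdot(x-y)}v_\lambda(x-y).
\]
In case \eqref{IS} with $a\le a_0$, put $Z_p=\zeta(y)e^{i\theta}q_\lambda$, with
$q$ from Lemma~\ref{L:Qa}. Otherwise put $Z_p=0$. This correction turns $Q$ into
$Q_a$ when the soliton is at rest at the origin.

We call $u$ \emph{$\eta$-modulated} on $[0,T]$ if, for some $C^1$ path $p(t)$,
\begin{gather*}
u=T_pQ+Z_p+g,\qquad g=T_ph,\qquad \jp{ih,\Gamma Q}=0,\\
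\|g\|_{H^1}+|\lambda-1|+|\xi-\xi_0|+a\jp{y}^{-\sigma}\le\eta.
\end{gather*}
We take $\xi_0=0$, except in the proof of Theorem~\ref{T:exist}. There $|y|>2$
throughout, and constants may depend on $\xi_0$. Note that $|y|\le2$ forces
$a\lesssim\eta$. For small $\eta$ this happens only in case \eqref{IS} with
$a\le a_0$. Define $\alpha_\pm$ by
$P_dh=\alpha_+\mathcal Y_++\alpha_-\mathcal Y_-$, and set
\begin{gather*}
m=\bigl(\dot\theta-\lambda^2+|\xi|^2-\xi\cdot\dot y,\ \dot\xi/\lambda,\
\dot\lambda/\lambda,\ \lambda(\dot y-2\xi)\bigr),\\
\gamma=\|g\|_{L^{6,2}},\qquad
\beta=a|y|\jp{y}^{-\sigma-1}+a|\xi|1_{\{|y|\le2\}},\\
U_\lambda(y)=\|Q\|_2^{-2}\int V(y+x/\lambda)Q(x)^2\,dx.
\end{gather*}
Thus $\gamma$ measures the radiation, $\beta$ measures its source, and
$U_\lambda$ is the effective potential. The next two propositions hold for
$\eta$-modulated solutions with $\eta$ small, with constants independent of
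$\eta$ and $T$. They are proved in Section~\ref{S:mod}.

\begin{proposition}[Modulation equations]\label{P:mod}
With $\mathfrak e=\gamma^2+a\jp{y}^{-\sigma}\gamma$, we have
\begin{align}
|m|+|\dot\alpha_\pm\mp e_0\lambda^2\alpha_\pm|
&\lesssim\beta+\mathfrak e\lesssim\beta+\eta\gamma,\label{m1}\\
|\dot\xi+\nabla U_\lambda(y)|
&\lesssim\mathfrak e+a(a|y|+|\xi|+|m|)1_{\{|y|\le2\}},\label{m2}\\
|\dot\lambda|+|\dot y-2\xi|&\lesssim\mathfrak e\qquad\text{if }|y|>2.\label{m3}
\end{align}
\end{proposition}

\begin{proposition}[Space-time bound]\label{P:ST}
With all time norms over $[0,T]$,
\[
\|g\|_{L_t^\infty L_x^2}+\|\gamma\|_{L^2_t}\lesssim
\|g(0)\|_2+\|\alpha_+\|_{L_t^\infty}+\|\beta\|_{L_t^2}.
\]
\end{proposition}

\subsection{The soliton escapes or comes to rest at the origin}

\begin{proposition}\label{P:motion}
Let $u$ be $\eta$-modulated on $[0,\infty)$, with $\xi_0=0$ and $\eta$ small.
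Then $\gamma,m\in L^2_t$, and one of the following holds.
\begin{itemize}
\item[(1)] $|y(t)|\to\infty$ and $\jp{y}^{-\sigma-1}\in L_t^1$.
\item[(2)] $|y(t)|+|\xi(t)|\to0$ and $y,\xi\in L^2_t$.
\end{itemize}
\end{proposition}

\begin{proof}
For the values of $y$ that occur, we have
\begin{equation}\label{force}
|\nabla U_\lambda(y)|\lesssim a\jp{y}^{-\sigma-1},\qquad
-\tfrac{y}{\jp{y}}\cdot\nabla U_\lambda(y)\gtrsim a|y|^2\jp{y}^{-\sigma-3}.
\end{equation}
For large $|y|$ this follows from \eqref{IS} or \eqref{SR} and the exponential
decay of $Q$. Bounded $y$ arise only in case \eqref{IS}. There $U_\lambda$ is a
rescaled multiple of $|x|^{-2}*Q^2$. This function is smooth and radial, and its
radial derivative is negative away from $0$ by reflection. Its Laplacian at $0$
is $2\int|x|^{-3}\partial_r(Q^2)<0$. This proves \eqref{force}.

Put
\[
D=a|y|^2\jp{y}^{-\sigma-3}+|\xi|^2\jp{y}^{-3},\qquad
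\nu=\sup_t a\jp{y}^{-1}\lesssim\eta^{1/\sigma}.
\]
The key observation is that $\beta^2\lesssim\nu D$. We compute
\[
\frac d{dt}\,\frac{\xi\cdot y}{\jp{y}}=\dot\xi\cdot\frac y{\jp{y}}
+2\nabla^2\jp{y}(\xi,\xi)+\nabla^2\jp{y}(\xi,\dot y-2\xi).
\]
The Hessian satisfies $\jp{y}^{-3}\le\nabla^2\jp{y}\le1$. By Cauchy--Schwarz,
the last two terms are at least $\jp{y}^{-3}|\xi|^2-C|m|^2$. Using \eqref{m1},
\eqref{m2}, and \eqref{force}, we obtain
\[
\frac d{dt}\,\frac{\xi\cdot y}{\jp{y}}
\ge cD-C\bigl(\gamma^2+\beta^2+\beta\sqrt D\bigr)\ge\tfrac c2D-C\gamma^2.
\]
Hence $\int_0^TD\lesssim\eta+\int_0^T\gamma^2$. On the other hand,
Proposition~\ref{P:ST} gives $\int_0^T\gamma^2\lesssim\eta^2+\nu\int_0^TD$. As
$\nu$ is small, both integrals are bounded independently of $T$. So $D\in L_t^1$
and $\gamma,\beta,m\in L^2_t$.

Since $\dot y$ is bounded, the integrable function $|y|^2\jp{y}^{-\sigma-3}$ is
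uniformly continuous in $t$, so it tends to zero. By continuity, either
$|y|\to\infty$ or $y\to0$. In the latter case $y,\xi\in L^2_t$, and $\xi\to0$
because $\dot\xi$ is bounded.
\end{proof}

\subsection{The radiation scatters}
The bound $\gamma\in L^2_t$ gives scattering only in $L^2$. A two-center Morawetz
estimate supplies the missing derivative.

\begin{lemma}\label{L:upgrade}
Let $z:[0,\infty)\to\R^3$ have $\ddot z\in L^1$. Suppose that $W(t,\cdot+z(t))$
is bounded in $X$ and that
$\mathcal E:=(i\partial_t-H)W+f(W)\in L_t^2W_x^{1,6/5}$. If $u$ solves
\eqref{nls} and $v=u-W\in L_t^\infty H_x^1\cap L_t^2L_x^{6,2}$, then
$e^{itH}v(t)$ converges in $H^1$.
\end{lemma}

\begin{proof}
We have $i\partial_tv=Hv+F$ with $F=f(W)-f(W+v)-\mathcal E$. Let
$\Xi=\|\jp{x-z}^{-3/2}\nabla v\|_2$. We bound $W^2\nabla v$ in $L^{6/5}$ by
$\|\jp{x-z}^{3/2}W^2\|_3\,\Xi$. Every other cubic term contains an
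undifferentiated $v$, and we use $L^6\cdot L^6\cdot L^2\subset L^{6/5}$. Thus
\begin{equation}\label{F}
\|F\|_{W^{1,6/5}}\lesssim\Xi+\|v\|_6+\|\mathcal E\|_{W^{1,6/5}}.
\end{equation}

For a large constant $K$, define
\begin{gather*}
Y_1=(1-\zeta(x))\nabla\jp{x-z},\qquad Y=Y_1+K\nabla\jp{x},\\
\mathcal I=\int Y\cdot\Im(\bar v\nabla v)-\tfrac12|v|^2\,\dot z\cdot Y_1\,dx.
\end{gather*}
Then $\mathcal I$ is bounded. We differentiate it, justifying the computation as
for \eqref{frozen}. The principal terms are
\[
2\int(1-\zeta)\nabla^2\jp{x-z}\bigl[\nabla v-\tfrac i2\dot zv\bigr]\,dx
+2K\int\nabla^2\jp{x}[\nabla v]\,dx,
\]
where $\mathcal A[w]=\bar w\cdot\mathcal Aw$. Terms in which a derivative falls
on $\zeta$ are $\mathcal O(\|v\|_{H^1(|x|\le2)}^2)$, with a constant independent
of $K$. Their gradient part is absorbed by taking $K$ large. The zeroth-order
terms are controlled by $\|v\|_{L^{6,2}}^2$, because
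\[
|\Delta\operatorname{div}Y|\lesssim\jp{x}^{-3}+\jp{x-z}^{-3}\qtq{and}
|Y\cdot\nabla V|\lesssim|x|^{-2}.
\]
The remaining terms contain $\ddot z$ or $F$. In the latter we move the
derivative onto $F$. Altogether,
\[
\dot{\mathcal I}\ge c\,\Xi^2
-C\bigl(\|v\|_{L^{6,2}}^2+|\ddot z|+\|F\|_{W^{1,6/5}}\|v\|_6\bigr).
\]
By \eqref{F} and Young's inequality, $\Xi\in L^2_t$. So
$F\in L_t^2W_x^{1,6/5}$, and \eqref{H1scat} applies.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems~\ref{T:IS} and~\ref{T:SR}]
The scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$,
$V\mapsto\lambda^2V(\lambda x)$ fixes \eqref{IS} and preserves the class
\eqref{SR}. So we may assume \eqref{norm}. The alternatives are mutually
exclusive. Suppose that $u$ is forward-global and does not scatter.

By Propositions~\ref{P:lower} and~\ref{P:upper} and Lemma~\ref{L:var}, after a
time translation $d(u(t))^2+\int V|u(t)|^2$ is as small as we wish for all
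$t\ge0$, provided $\eps$ is small. If $u(t)$ is close to
$e^{i\theta}Q(\cdot-y)$, then \eqref{Vbounds} gives
$a\jp{y}^{-\sigma}\lesssim\int V|u|^2$. In particular, $Z_p$ and its derivatives
in $p$ are small. The symplectic form is nondegenerate on $\Gamma Q$, so the
implicit function theorem shows that $u$ is $\eta$-modulated on $[0,\infty)$. We
apply Proposition~\ref{P:motion} and work at late times.

\emph{Case 1: $|y|\to\infty$.} By \eqref{m2}, \eqref{m3}, and \eqref{force}, the
functions $\dot\xi$, $\dot\lambda$, and $\dot y-2\xi$ are integrable. So $\xi$
and $\lambda$ converge, and $y-z$ is bounded for $z=2\int_0^t\xi$. Take
$W=(1-\zeta(x))T_pQ$. By the identity \eqref{Tp} below,
\[
\|\mathcal E\|_{W^{1,6/5}}\lesssim|m|+|y|^{-\sigma}+e^{-|y|/2}\in L^2_t.
\]
Also $u-W=g+\mathcal O(e^{-|y|/2})$ in $H^1$. Lemma~\ref{L:upgrade} gives (c),
after absorbing $-\xi(t)\cdot y(t)$ into the phase.

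\emph{Case 2: $y\to0$.} This occurs only in case \eqref{IS} with $a\le a_0$.
Take $z=0$ and $W=e^{i\theta}(Q_a)_\lambda$. Then
$u-W=g+\mathcal O(|y|+|\xi|)$ in $H^1$, and
\[
\mathcal E=e^{i\theta}\bigl[(\lambda^2-\dot\theta)(Q_a)_\lambda
+i\dot\lambda\,\partial_\lambda(Q_a)_\lambda\bigr]
=\mathcal O(|m|+|\xi|)\qtq{in}X.
\]
Lemma~\ref{L:upgrade} gives $u=W+e^{-itH}u_++o(1)$ in $H^1$. As
$\|e^{-itH}u_+\|_4\to0$, the mass and energy decouple:
\[
M(u)=\lambda^{-1}M(Q_a)+M(u_+)+o(1),\quad
E_V(u)=\lambda E_V(Q_a)+\tfrac12\|u_+\|_{\dot H^1_V}^2+o(1).
\]
Hence $\lambda(t)$ converges, which gives (d). The same identities hold for any
solution satisfying (d), and they imply $M(u)E_V(u)\ge\Theta_a$.
\end{proof}

When $V\equiv0$, we have $Z_p=0$ and $\beta=0$, and \eqref{m3} holds for all
$y$. Proposition~\ref{P:ST} gives $\gamma\in L^2_t$ directly, and Case 1 applies
with $W=T_pQ$. This proves the claim about the free equation made in the
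introduction.

\begin{proof}[Proof of Theorem~\ref{T:exist}]
We use a shooting argument in the unstable direction, as in \cite{BLM}. Let
$\xi_0=M(Q)^{-1}(\Theta'-\Theta)^{1/2}e_1$. Choose $\eta\ll\min\{1,|\xi_0|\}$,
then $\mu\ll\eta$, then $R$ large. For $|\alpha|\le\mu$, take
\[
u(0)=T_{p_\alpha}(Q+\alpha\mathcal Y_+),\qquad p_\alpha=(0,1,Re_1,\xi_\alpha).
\]
The boost adds $|\xi_\alpha|^2M(u)$ to the energy. So we can choose
$\xi_\alpha=\xi_0+\mathcal O(\mu)$ parallel to $e_1$, continuously in $\alpha$,
such that $M(u)E_V(u)=\Theta'$.

Consider an interval $[0,T]$ on which $u$ is $\eta$-modulated, $|y|>2$, and
$|\alpha_+|\le\mu$. There $y\cdot e_1\ge R+|\xi_0|t$. For $R$ large,
Proposition~\ref{P:ST} gives
$\|g\|_{L_t^\infty L^2_x}+\|\gamma\|_{L^2_t}\lesssim\mu$. By \eqref{m2} and
\eqref{m3}, $\xi$ and $\lambda$ vary by $\mathcal O(\mu^2)$.

The orthogonality conditions include $\jp{h,Q}=\jp{ih,\nabla Q}=0$. These remove
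the linear term in the expansion of the energy, so that
\[
E_0(u)=E_0(T_pQ)+\tfrac12\|\nabla g\|_2^2
+\mathcal O\bigl(\|g\|_2^2+\|g\|_{H^1}^3\bigr).
\]
Since $E_0(u(t))\le E_V(u(0))\le E_0(T_{p_\alpha}Q)+C\mu^2$, we get
$\|g\|_{H^1}\lesssim\mu\ll\eta$.

Thus $u$ can leave this regime only through $|\alpha_+|=\mu$. At such a time,
\eqref{m1} gives $\frac d{dt}|\alpha_+|\ge c\mu-C\mu^2>0$. The sets of $\alpha$
for which $u$ leaves with $\alpha_+=\mu$, or with $\alpha_+=-\mu$, are therefore
disjoint and relatively open in $[-\mu,\mu]$. They contain $\mu$ and $-\mu$,
respectively. By connectedness, some solution never leaves. For this solution
$\gamma,m\in L^2_t$ and $|y|$ grows linearly, so Case 1 above gives (c), with
$\xi$ close to $\xi_0$.
\end{proof}

\section{Modulation analysis}\label{S:mod}

It remains to prove Propositions~\ref{P:mod} and~\ref{P:ST}. A direct
computation shows that
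\begin{equation}\label{Tp}
(i\partial_t+\Delta)T_pv
=T_p\bigl[i\partial_tv+\lambda^2(\Delta-1)v+i\,m\cdot\Gamma v\bigr].
\end{equation}
Put $W=T_pQ+Z_p$, and let $f'$ be the real-linear derivative of $f$. Then
\begin{align}
i\partial_tg&=Hg-T_pF+S+\mathcal N,\label{geq}\\
\partial_th&=\lambda^2\mathcal Lh-m\cdot\Gamma(Q+h)
-iT_p^{-1}(Vg+S+\mathcal N),\label{heq}
\end{align}
where $S=S_0+S_1$ and
\begin{align*}
F&=\lambda^2\mathcal Wh+i\,m\cdot\Gamma Q,&
\mathcal N&=f(W)+f'(T_pQ)g-f(W+g),\\
S_1&=-(i\partial_t+\lambda^2)Z_p,&
S_0&=VT_pQ+(H+\lambda^2)Z_p-f(W)+f(T_pQ).
\end{align*}

\begin{lemma}\label{L:sources}
For each fixed Schwartz function $\phi$,
\begin{gather*}
\|\mathcal N\|_*\lesssim\eta\gamma,\qquad
|\jp{Vg+\mathcal N,T_p\phi}|\lesssim_\phi\mathfrak e,\\
\|S_0\|_*\lesssim\beta,\qquad \|S_1\|_*\lesssim a(|m|+|\xi|)1_{\{|y|\le2\}}.
\end{gather*}
\end{lemma}

\begin{proof}
We have
$|\mathcal N|\lesssim|Z_p|(|T_pQ|+|Z_p|)|g|+|W||g|^2+|g|^3$ and
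$\|Z_p\|_X\lesssim a1_{\{|y|\le2\}}$. Also
$\|VT_p\phi\|_{6/5}\lesssim a\jp{y}^{-\sigma}$. H\"older's inequality gives the
first two bounds.

For $|y|>2$ we have $S=VT_pQ$, and the other two bounds follow. Let $|y|\le2$.
The bound on $S_1$ follows from Lemma~\ref{L:Qa} and
$|\dot\theta-\lambda^2|+|\dot\lambda|+|\dot y|\lesssim|m|+|\xi|$. The equations
for $Q$ and $Q_a$ give
\[
(H+\lambda^2)q_\lambda=(Q_a)_\lambda^3-Q_\lambda^3-VQ_\lambda.
\]
This shows that $S_0=0$ at $y=\xi=0$. It also shows that $S_0$ is Lipschitz in
$(y,\xi)$, with values in $L^{6/5}$ and constant $\mathcal O(a)$. Hence
$\|S_0\|_*\lesssim a(|y|+|\xi|)\lesssim\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:mod}]
Differentiate $\jp{ih,\Gamma Q}=0$ using \eqref{heq}. The term $\mathcal Lh$
drops out, since $\mathcal L$ is antisymmetric and preserves its generalized
kernel. Thus, for each component $\phi$ of $\Gamma Q$,
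\begin{equation}\label{pair}
\jp{i\,m\cdot\Gamma Q,\phi}=\jp{T_p^{-1}S,\phi}
+\mathcal O(|m|\gamma+\mathfrak e).
\end{equation}
By nondegeneracy and Lemma~\ref{L:sources}, $|m|\lesssim\beta+\mathfrak e$. As
$\beta\lesssim a\jp{y}^{-\sigma}$, it follows that $|m|\gamma\lesssim\mathfrak e$.
Pairing \eqref{heq} symplectically with $\mathcal Y_\mp$ gives the rest of
\eqref{m1}.

If $|y|>2$, then $T_p^{-1}S=V(y+x/\lambda)Q$ is real. Taking $\phi=iQ$ and
$\phi=ix_jQ$ in \eqref{pair} gives \eqref{m3}.

For \eqref{m2}, take $\phi=\partial_jQ$. The left side of \eqref{pair} is
$\frac1{2\lambda}\|Q\|_2^2\,\dot\xi_j$. The term $VT_pQ$ of $S_0$ contributes
$-\frac1{2\lambda}\|Q\|_2^2\,\partial_jU_\lambda(y)$, and $S_1$ is handled by
Lemma~\ref{L:sources}. The rest of $S_0$ vanishes unless $|y|\le2$, and it equals
\[
\bigl[-\Delta+\lambda^2-f'(T_pQ)\bigr]Z_p
+\bigl[VZ_p-f(W)+f(T_pQ)+f'(T_pQ)Z_p\bigr].
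\]
The operator in the first bracket is symmetric and annihilates $T_p\partial_jQ$
when $\xi=0$. So this term contributes $\mathcal O(a|\xi|)$. The contribution of
the second bracket is Lipschitz in $(y,\xi)$ with constant $\mathcal O(a^2)$, and
it vanishes at $y=\xi=0$ by parity. This proves \eqref{m2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:ST}]
We compare $h$ locally with the solution of an autonomous problem. The idea of
treating the modulation as a small perturbation of a localized Duhamel operator
is taken from Beceanu \cite{Beceanu2}.

Call a quantity \emph{acceptable} if it is at most
\[
C\bigl(\|g(0)\|_2+\|\alpha_+\|_{L_t^\infty}+\|\beta\|_{L_t^2}\bigr)
+o(1)\|\gamma\|_{L_t^2},
\]
where $o(1)\to0$ as $\eta\to0$, uniformly in $T$. By \eqref{m1} and
Lemma~\ref{L:sources}, the $L_t^2$ norms of $m$, $\|S\|_*$, and
$\|\mathcal N\|_*$ are acceptable. Integrating the equation for $\alpha_-$
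forward from $0$, and that for $\alpha_+$ backward from $T$, shows that
$\|\alpha_\pm\|_{L^2_t}$ is acceptable. Since
$\|\chi^{-1}F\|_2\lesssim\|\chi h\|_2+|m|$, it suffices by \eqref{str} and
\eqref{geq} to show that $\|\chi h\|_{L^2_{t,x}}$ is acceptable.

\emph{Step 1: removing the potential.} Duhamel's formula for the free flow gives
\[
h(t)=i\int_0^tT_{p(t)}^{-1}e^{i(t-s)\Delta}T_{p(s)}F(s)\,ds+r(t),
\]
where $r$ collects the contributions of $g(0)$, $S$, $\mathcal N$, and $Vg$. The
first three contribute acceptably to $\|\chi r\|_{L^2_{t,x}}$ by the free
Strichartz estimate. Since $\||x|Vg\|_2\lesssim a\gamma$, Lemma~\ref{L:far}
bounds the last by $Ca\,\omega(\inf|y|)\|\gamma\|_{L^2_t}$. Either
$a\le\sqrt\eta$, or $\jp{y}^\sigma\ge\eta^{-1/2}$ at all times. So
$a\,\omega(\inf|y|)=o(1)$, and $\|\chi r\|_{L^2_{t,x}}$ is acceptable.

\emph{Step 2: freezing the parameters.} Consider the operator
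\[
\mathcal K(t,s)=\chi\bigl[T_{p(t)}^{-1}e^{i(t-s)\Delta}T_{p(s)}
-e^{i(t-s)(\Delta-1)}\bigr]\chi.
\]
As $\chi\in L^2\cap L^\infty$, its norm on $L^2$ is
$\mathcal O(\jp{t-s}^{-3/2})$. With $\tau=t-s>0$, the first operator in the
bracket has kernel $\lambda(t)^{-1}\lambda(s)^{-2}(4\pi i\tau)^{-3/2}e^{i\Phi}$,
where
\[
\Phi=\frac1{4\tau}\Bigl|y(t)-y(s)+\frac x{\lambda(t)}-\frac{x'}{\lambda(s)}\Bigr|^2
-\theta(t)+\theta(s)-\frac{\xi(t)\cdot x}{\lambda(t)}
+\frac{\xi(s)\cdot x'}{\lambda(s)}.
\]
By \eqref{m1}, $\dot y=2\xi_0+\mathcal O(\eta)$ and
$\dot\theta=1+|\xi_0|^2+\mathcal O(\eta)$. So for fixed $\tau,x,x'$ we have
$\Phi\to|x-x'|^2/4\tau-\tau$ as $\eta\to0$, uniformly in $s$. By dominated
convergence in the Hilbert--Schmidt norm,
$\sup_s\|\mathcal K(s+\tau,s)\|\to0$ for each $\tau>0$. By dominated convergence
in $\tau$ and Young's inequality, the Duhamel operator with kernel $\mathcal K$
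has norm $o(1)$ on $L^2_{t,x}$. Therefore, with
\[
\tilde h(t)=i\int_0^te^{i(t-s)(\Delta-1)}F(s)\,ds,
\]
the norm $\|\chi(h-\tilde h)\|_{L^2_{t,x}}$ is acceptable.

\emph{Step 3: the autonomous problem.} We have $\tilde h(0)=0$ and
\[
\partial_t\tilde h=\mathcal L\tilde h
+i\bigl[\mathcal W(h-\tilde h)+(\lambda^2-1)\mathcal Wh+i\,m\cdot\Gamma Q\bigr].
\]
The bracket is acceptable in $L_t^2(L_x^1\cap L_x^2)$. By \eqref{decay} and
Young's inequality, $\|\chi P_c\tilde h\|_{L^2_{t,x}}$ is acceptable. Finally,
$P_d$ has finite rank and a Schwartz kernel, so
\[
\|\chi P_d\tilde h\|_2\lesssim|\alpha_+|+|\alpha_-|+\|\chi(h-\tilde h)\|_2.
\]
Hence $\|\chi\tilde h\|_{L^2_{t,x}}$ is acceptable, and so is
$\|\chi h\|_{L^2_{t,x}}$. Absorbing the term $o(1)\|\gamma\|_{L^2_t}$ completes
the proof.
\end{proof}

\end{document}
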